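# A short proof of the calibration theorem for free-discontinuity problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Bouchitté and Dal Maso proved that a function admitting a calibration minimizes the Mumford–Shah functional, or a general free-discontinuity functional. Their calibrations may be discontinuous, and competing graphs may run along the boundary of the calibrated region. We give a short proof of the full theorem. One explicit test function yields a crude inequality, and linearity upgrades it to the exact conservation of flux. The proof also replaces the Lipschitz regularity of the region by an exterior density bound.

## 1. The theorem

### Setting

All sets and functions are Borel. Let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary and outer normal $\nu_\Omega$. For $v\in SBV(\Omega)$ we write
$$Dv=\nabla v\,dx+(v^+-v^-)\,\nu_v\,\mathcal H^{n-1}\llcorner S_v,\qquad v^-<v^+ .$$
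On $\partial\Omega$, the letter $v$ denotes the trace. Given integrands $f,\psi$ with values in $[0,+\infty]$, put
$$\Psi(v)=\int_\Omega f(x,v,\nabla v)\,dx+\int_{S_v}\psi(x,v^-,v^+,\nu_v)\,d\mathcal H^{n-1}.$$

Let $1_v$ be the characteristic function of the subgraph $\{(x,t)\in\Omega\times\mathbb R:t\le v(x)\}$. The *complete graph* $\Gamma_v$ is the set of points of $\Omega\times\mathbb R$ at which $1_v$ has no approximate limit.

Let $U\subset\mathbb R^N$ be open. Following [1], a field $\phi:\overline U\to\mathbb R^N$ is *approximately regular* if it is bounded and, for every Lipschitz hypersurface $M$ with unit normal $\nu$,
$$\lim_{r\to0}\frac1{|B_r|}\int_{\overline U\cap B_r(z)}\big|(\phi(y)-\phi(z))\cdot\nu(z)\big|\,dy=0 \tag{1}$$
for $\mathcal H^{N-1}$-a.e. $z\in M\cap\overline U$. These fields form a vector space. It contains the restrictions of all $C_c^\infty$ fields and is stable under multiplication by $C_c^\infty$ functions.

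The only regularity we require of $U$ is the following.

**(D)** For every open ball $Q$ there is $\delta\in(0,1)$ such that
$$|B_r(y)\setminus\overline U|>\delta|B_r|\qquad\text{for all }y\in Q\cap\partial U,\ 0<r<\delta .$$

Every open set with Lipschitz boundary, bounded or not, satisfies (D). Indeed, by compactness, it has exterior cones of a fixed size at all points of $\overline Q\cap\partial U$.

**Theorem.** *Let $U\subset\Omega\times\mathbb R$ be an open set satisfying* (D), *whose sections $K_x=\{t:(x,t)\in\overline U\}$, $x\in\Omega$, are intervals. Let $u\in SBV(\Omega)$ with $\Gamma_u\subset\overline U$. Let $\phi=(\phi^x,\phi^t):\overline U\to\mathbb R^n\times\mathbb R$ be approximately regular, with $\operatorname{div}\phi=0$ in $U$ in the sense of distributions. Assume:*

**(a)** *for a.e. $x\in\Omega$, all $t\in K_x$ and all $p\in\mathbb R^n$,*
$$\phi^x(x,t)\cdot p-\phi^t(x,t)\le f(x,t,p);$$

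**(b)** *for $\mathcal H^{n-1}$-a.e. $x\in\Omega$, all $t_1<t_2$ in $K_x$ and all unit vectors $e$,*
$$\int_{t_1}^{t_2}\phi^x(x,t)\cdot e\,dt\le\psi(x,t_1,t_2,e);$$

**(a′)** *equality holds in* (a) *at $(t,p)=(u(x),\nabla u(x))$ for a.e. $x\in\Omega$;*

**(b′)** *equality holds in* (b) *at $(t_1,t_2,e)=(u^-(x),u^+(x),\nu_u(x))$ for $\mathcal H^{n-1}$-a.e. $x\in S_u$.*

*Then $\Psi(u)\le\Psi(v)$ for every $v\in SBV(\Omega)$ with $\Gamma_v\subset\overline U$ and $v=u$ on $\partial\Omega$. If moreover*
$$\phi^x\cdot\nu_\Omega=0\qquad\mathcal H^n\text{-a.e. on }(\partial\Omega\times\mathbb R)\cap\partial U, \tag{2}$$
*then the same holds without the boundary condition on $v$.*

This contains both calibration theorems of [1], which we cite by the numbering of the arXiv version.

*General functionals* [1, Theorem 3.10]. There, (a) is written as $\phi^t\ge f^*(x,t,\phi^x)$, where $f^*$ is the convex conjugate in $p$. Along the graph of $u$ it is assumed that $\phi^x\in\partial_pf(x,u,\nabla u)$ and $\phi^t=f^*(x,u,\phi^x)$. This gives (a′), by the equality case of Fenchel's inequality. Conditions (b) and (b′) are unchanged.

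*The Mumford–Shah functional* [1, Theorem 3.4]. Take $f=|p|^2+\beta(t-g(x))^2$ and $\psi=\alpha$, with $\alpha>0$, $\beta\ge0$ and $g\in L^\infty(\Omega)$. The hypotheses in [1] are
$$\phi^t\ge\tfrac14|\phi^x|^2-\beta(t-g)^2,\qquad\Big|\int_{t_1}^{t_2}\phi^x\,dt\Big|\le\alpha,$$
$$\phi(x,u)=\big(2\nabla u,\ |\nabla u|^2-\beta(u-g)^2\big),\qquad\int_{u^-}^{u^+}\phi^x\,dt=\alpha\nu_u,$$
with the same quantifiers as above. They imply (a), (b), (a′), (b′) respectively, the first because $\phi^x\cdot p\le\frac14|\phi^x|^2+|p|^2$.

### Previous work

The theorem, for Lipschitz $U$, is due to Alberti, Bouchitté and Dal Maso [1]. So is its principle: energy dominates the flux of $\phi$ through the graph, and the flux depends only on boundary values. The work lies in proving the second assertion for rough fields and for graphs that touch $\partial U$. The proof in [1] rests on four technical lemmas.

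1. Lemma 6.1 selects inward translations along which the normal component of the field converges a.e. on a Lipschitz graph.
2. Lemma 2.4 is a divergence theorem for an approximately regular field and a $BV$ function. Its five steps use mollification, the coarea formula, cut-offs, those translations, convergence of $BV$ traces, and a partition of unity.
3. Lemma 2.12 applies that theorem twice, and identifies the trace of $1_u-1_v$ separately on the lateral and the remaining part of $\partial U$.
4. Lemma 2.10 computes the flux through a complete graph, by the chain rule and a monotone class argument.

I know of no simpler proof of the full statement. Dal Maso's survey [2] states a version for $C^1$ fields, with hypotheses in the form used above, and refers to [1] for proofs. Later applications such as [3, 4] invoke the divergence theorem of [1].

The theory of divergence-measure fields [5, 6, 7, 8] provides very general Gauss–Green formulas. They involve weak normal traces, which must still be identified with pointwise values; see [9] for a result of that kind. The nonautonomous chain rule of [10] assumes continuity in $t$, which the piecewise constant calibrations of [1] lack. None of these results is used here.

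### What is new

Items 1–3 are replaced by the single lemma of Section 3. Its key point is that **the divergence theorem need only be proved as an inequality, with an arbitrary constant**. Such an inequality makes the error in the Gauss–Green formula continuous in $L^1$ of the perimeter measure. The error vanishes on smooth fields, so it vanishes identically.

Since a constant may be lost, one explicit test function suffices, and it treats interior and boundary points alike. We need no traces, normals or charts on $\partial U$, no translations, no coarea formula and no partition of unity. The result is also more general: (D) allows cusps, such as $U=\{0<x<1,\ |t|<x^2\}$.

Two ingredients are borrowed. The test function is suggested by the inner approximation of Chen, Torres and Ziemer [6] (see also [11]), which uses high superlevel sets of a mollified characteristic function and exterior density bounds. The chain-rule computation in Section 4 is a variant of item 4, arranged to produce the boundary term as well.

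## 2. Textbook facts

Besides elementary real analysis, we use four standard facts about $BV$ functions. All four are also used in [1].

**(F1) Fine structure** [12, Theorems 3.78 and 3.83]. Let $v\in BV(\Omega)$. For a.e. $x$,
$$\frac{v(x+ry)-v(x)}r\to\nabla v(x)\cdot y .$$
For $\mathcal H^{n-1}$-a.e. $x\in S_v$, we have $v(x+ry)\to v^\pm(x)$ on $\{\pm y\cdot\nu_v(x)>0\}$. Both limits are in $L^1_{\rm loc}(dy)$ as $r\to0$.

**(F2) Chain rule** [12, Theorem 3.96, applied to $x\mapsto(x,v(x))$]. Let $Z:\mathbb R^{n+1}\to\mathbb R^n$ be $C^1$ and Lipschitz, and let $v\in SBV(\Omega)$. Then $V(x)=Z(x,v(x))$ belongs to $BV(\Omega;\mathbb R^n)$, and
$$\operatorname{div}V=\big[(\operatorname{div}_xZ)(x,v)+\partial_tZ(x,v)\cdot\nabla v\big]dx+\big[Z(x,v^+)-Z(x,v^-)\big]\cdot\nu_v\,\mathcal H^{n-1}\llcorner S_v .$$

**(F3) Traces on $\partial\Omega$** [13, §5.3]. Every $V\in BV(\Omega;\mathbb R^n)$ has an integrable trace, given $\mathcal H^{n-1}$-a.e. by its approximate limit from inside, and
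$$(\operatorname{div}V)(\Omega)=\int_{\partial\Omega}V\cdot\nu_\Omega\,d\mathcal H^{n-1}.$$

**(F4) De Giorgi's structure theorem** [13, §5.7.3]. Let $1_E\in BV(\mathbb R^N)$ and write $D1_E=\nu\mu$ with $\mu=|D1_E|$. Then $\mu$ is the restriction of $\mathcal H^{N-1}$ to a countable union of compact subsets of $C^1$ hypersurfaces. On each of these subsets, $\nu$ is normal to the hypersurface.

## 3. The flux through a closed boundary vanishes

**Lemma.** *Let $U\subset\mathbb R^N$ be open and satisfy* (D). *Let $\phi$ be approximately regular on $\overline U$ and divergence-free in $U$. If $1_E\in BV(\mathbb R^N)$ and $|E\setminus\overline U|=0$, then*
$$\int\phi\cdot D1_E=0 .$$

*Proof.* Write $D1_E=\nu\mu$ as in (F4). The finite measure $\mu$ is supported in $\overline U$. By (F4), every approximately regular field satisfies (1), with this $\nu$, at $\mu$-a.e. $z$. By (D) and the Lebesgue density theorem, $|\partial U|=0$, so we may assume $E\subset U$.

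Fix an open ball $Q$ and take $\delta$ from (D). Let $X$ be the vector space of approximately regular fields $\xi$ on $\overline U$ that vanish outside a compact subset of $Q$ and have $\operatorname{div}\xi\in L^\infty(U)$.

*An inequality.* We claim that
$$\Big|\int_E\operatorname{div}\xi\,dy\Big|\le\frac1\delta\int|\xi|\,d\mu\qquad\text{for all }\xi\in X. \tag{3}$$
For $0<r<\delta$ define the Lipschitz functions
$$q_r(y)=\frac{|B_r(y)\setminus E|}{|B_r|},\qquad\eta_r=\Big(1-\frac{q_r}\delta\Big)^+ .$$
Then $0\le\eta_r\le1$, and $\eta_r\to1_E$ a.e. as $r\to0$. Since $1-q_r=1_E*1_{B_r}/|B_r|$, for a.e. $y$ we have
$$\nabla\eta_r(y)=\frac{1_{\{q_r<\delta\}}(y)}{\delta\,|B_r|}\int_{B_r(y)}\nu(z)\,d\mu(z).$$
By (D), the closed set $\{q_r\le\delta\}$ does not meet $Q\cap\partial U$. Hence $\eta_r\xi$ has compact support in $U$, and we may integrate by parts with no boundary term. Fubini's theorem then gives
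$$\Big|\int_U\eta_r\operatorname{div}\xi\,dy\Big|=\Big|\int_U\xi\cdot\nabla\eta_r\,dy\Big|\le\frac1\delta\int\bigg[\frac1{|B_r|}\int_{U\cap B_r(z)}|\xi(y)\cdot\nu(z)|\,dy\bigg]d\mu(z).$$
The bracket is at most $|\xi(z)|$ plus the average in (1) for $\xi$. That average is uniformly bounded and tends to zero $\mu$-a.e. Dominated convergence proves (3).

*From the inequality to an identity.* Consider the linear functional
$$\Lambda(\xi)=\int_E\operatorname{div}\xi\,dy+\int\xi\cdot D1_E,\qquad\xi\in X.$$
By the definition of $D1_E$, it vanishes on every $\zeta\in C_c^\infty(Q;\mathbb R^N)$. Applying (3) to $\xi-\zeta$, we get
$$|\Lambda(\xi)|=|\Lambda(\xi-\zeta)|\le\Big(1+\frac1\delta\Big)\int|\xi-\zeta|\,d\mu .$$
Such fields $\zeta$ are dense in $L^1(Q,\mu;\mathbb R^N)$. Therefore $\Lambda=0$ on $X$.

Finally, take $\theta\in C_c^\infty(\mathbb R^N)$ with $\theta(0)=1$, and put $\theta_R(y)=\theta(y/R)$. Since $Q$ was arbitrary, $\Lambda(\theta_R\phi)=0$ for every $R$. That is,
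$$\int\theta_R\,\phi\cdot D1_E=-\int_E\phi\cdot\nabla\theta_R\,dy .$$
The right side is $O(|E|/R)$, and $|E|<\infty$. Let $R\to\infty$. ∎

## 4. Proof of the theorem

Let $v\in SBV(\Omega)$ with $\Gamma_v\subset\overline U$. Extend $\phi$ by zero outside $\overline U$. For a bounded Borel field $\zeta=(\zeta^x,\zeta^t)$ on $\mathbb R^{n+1}$, define
$$I_v(\zeta)=\int_\Omega\big[\zeta^x(x,v)\cdot\nabla v-\zeta^t(x,v)\big]dx+\int_{S_v}\int_{v^-}^{v^+}\zeta^x(x,t)\cdot\nu_v\,dt\,d\mathcal H^{n-1},$$
$$L(\zeta)=\int_{\partial\Omega}\int_u^v\zeta^x(x,t)\cdot\nu_\Omega\,dt\,d\mathcal H^{n-1},$$
and define $I_u$ in the same way as $I_v$. Each of these three functionals is integration against a finite vector measure on $\mathbb R^{n+1}$, because $|\Omega|$, $|Du|(\Omega)$ and $|Dv|(\Omega)$ are finite and the traces are integrable.

**Step 1: energy dominates flux.** By (F1), the subgraph of $v$ blows up to a half-space at $(x,v(x))$ for a.e. $x$. It does so also at $(x,t)$ for $\mathcal H^{n-1}$-a.e. $x\in S_v$ and all $t\in(v^-(x),v^+(x))$. These points therefore lie in $\Gamma_v\subset\overline U$. As $K_x$ is closed,
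$$v(x)\in K_x\ \text{ a.e. in }\Omega,\qquad v^\pm(x)\in K_x\ \ \mathcal H^{n-1}\text{-a.e. on }S_v. \tag{4}$$
The same holds for $u$. So we may integrate (a), (b) along $v$, and (a′), (b′) along $u$, to obtain
$$\Psi(v)\ge I_v(\phi),\qquad\Psi(u)=I_u(\phi). \tag{5}$$

**Step 2: the boundary of the region between the graphs.** For $\zeta\in C_c^\infty(\mathbb R^{n+1};\mathbb R^{n+1})$, set $Z(x,t)=\int_{-\infty}^t\zeta^x(x,s)\,ds$. This map is smooth and Lipschitz, with
$$\partial_tZ=\zeta^x,\qquad\operatorname{div}_xZ(x,t)=\int_{-\infty}^t\operatorname{div}\zeta(x,s)\,ds-\zeta^t(x,t).$$
Lipschitz maps preserve approximate limits, so the trace of $Z(x,v(x))$ is obtained by inserting the trace of $v$. Thus (F2) and (F3) give
$$I_v(\zeta)+\int_\Omega\int_{-\infty}^{v}\operatorname{div}\zeta\,dt\,dx=\int_{\partial\Omega}\int_{-\infty}^v\zeta^x\cdot\nu_\Omega\,dt\,d\mathcal H^{n-1}.$$
Let $w=1_v-1_u$, extended by zero outside $\Omega\times\mathbb R$. Subtracting the same identity for $u$ yields
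$$I_v(\zeta)-I_u(\zeta)-L(\zeta)=-\int_{\mathbb R^{n+1}}w\operatorname{div}\zeta\,dx\,dt .$$
Since $\|w\|_{L^1}=\|v-u\|_{L^1(\Omega)}<\infty$, this says that $w\in BV(\mathbb R^{n+1})$ and that
$$Dw=I_v-I_u-L\qquad\text{as finite vector measures.} \tag{6}$$
In particular, the two sides agree on every bounded Borel field, including $\phi$.

**Step 3: conclusion.** The function $w$ takes only the values $-1,0,1$. Its positive and negative parts are therefore characteristic functions $1_{E_+},1_{E_-}\in BV(\mathbb R^{n+1})$. The sets $E_\pm$ lie between the graphs of $u$ and $v$. By (4), and because each $K_x$ is an interval, $|E_\pm\setminus\overline U|=0$.

The Lemma, applied to $E_+$ and $E_-$, gives $\int\phi\cdot Dw=0$. Hence, by (5) and (6),
$$\Psi(v)\ \ge\ I_v(\phi)\ =\ I_u(\phi)+L(\phi)\ =\ \Psi(u)+L(\phi).$$

If $v=u$ on $\partial\Omega$, then $L(\phi)=0$. If (2) holds, then $\phi^x\cdot\nu_\Omega=0$ $\mathcal H^n$-a.e. on all of $\partial\Omega\times\mathbb R$, because this cylinder is disjoint from $U$ and $\phi=0$ outside $\overline U$. So in that case $L(\phi)=0$ for every $v$. In both cases $\Psi(v)\ge\Psi(u)$. ∎
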